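\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

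\title{Harmonic maps and $1/12$-pinched K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we find the optimal sectional curvature pinching that can
replace strong negativity in the theorems of Siu and Sampson on harmonic
maps between K\"ahler manifolds. Let the target be complete with
$-\Lambda\le K\le-1$. Harmonic maps of rank at least three from compact
K\"ahler manifolds are always holomorphic or anti-holomorphic if and only
if $\Lambda<12$, and they are always pluri-harmonic if and only if
$\Lambda\le12$. We give an explicit metric at the critical constant, and we
prove a rigidity theorem there: the non-holomorphic harmonic maps of the
largest possible rank come from totally geodesic Lagrangian complex
hyperbolic submanifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The use of harmonic maps in K\"ahler rigidity begins with the following
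theorem of Siu.

\begin{theorem}[{\cite[Siu]{Siu}}]\label{siu}
Suppose that $M$ is a compact K\"ahler manifold and $N$ is a K\"ahler
manifold with strongly negative curvature. A harmonic map $f:M\to N$ with
$\rank_\R df\ge4$ at some point is holomorphic or anti-holomorphic.
\end{theorem}

\noindent Siu takes $N$ compact, but his proof does not use this.

Strong negativity is more restrictive than negativity of the sectional
curvature $K$. One would like to know whether $K<0$ is enough in Theorem
\ref{siu}, and if not, how much pinching is needed. The question is
closely tied to Yau's problem on the rigidity of negatively curved
K\"ahler manifolds (\cite{Yau}; see \cite{Zh} for surfaces). We call a
metric \emph{negatively $1/\Lambda$-pinched} if $-\Lambda\le K\le-1$. For
Riemannian targets, the basic pinching result is due to Hern\'andez and
Yau--Zheng:

\begin{theorem}[{\cite[Hern\'andez]{He}, \cite[Yau-Zheng]{YZ}}]\label{hyz}
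Harmonic maps from compact K\"ahler manifolds to negatively $1/4$-pinched
Riemannian manifolds are pluri-harmonic.
\end{theorem}

\noindent For K\"ahler targets, Theorem \ref{hyz} adds nothing to Siu's
work, since a negatively $1/4$-pinched K\"ahler metric of dimension at
least two is complex hyperbolic (\cite{Be}). Constraints on K\"ahler
metrics with pinching close to $1/4$ were obtained by Deraux--Seshadri
\cite{DS}.

In this paper, we show that the optimal constant for complete K\"ahler
targets is $1/12$, and we study the case of equality.

In Section \ref{example}, we construct the critical example. Let $\B^m$
be the unit ball with the complex hyperbolic metric of curvature in
$[-4,-1]$, and write $z\cdot w=\sum z_jw_j$. Put
\begin{equation}\label{F}
F=(1-|z|^2)(1-|w|^2)-\tfrac13|1-z\cdot w|^2,\qquad
\Omega=\{F>0\}\subset\B^m\times\B^m .
\end{equation}

\begin{theorem}\label{A}
The potential $-\frac16\log F$ defines a complete, negatively
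$1/12$-pinched K\"ahler metric on $\Omega$. For every compact ball quotient
$M=\Gamma\backslash\B^m$, the map $z\mapsto(z,\bar z)$ induces a totally
geodesic, Lagrangian, isometric embedding of $M$ into
$N=\Gamma\backslash\Omega$. This harmonic map has rank $2m$, and it is not
homotopic to a holomorphic or anti-holomorphic map.
\end{theorem}

\noindent The domain $\Omega$ is a Grauert tube inside the
Akhiezer--Gindikin domain $\B^m\times\B^m$ (\cite{AG}). Potentials of this
form are classical (\cite{Kl}), and Kan \cite{Kan} has studied holomorphic
sectional curvatures near the center of Grauert tubes. What we need is the
exact bound on all sectional curvatures at all points.

In Section \ref{algebra}, we describe the directions in which a
$1/12$-pinched curvature tensor can be degenerate. In Section
\ref{analyticity}, we apply this description, together with Theorem
\ref{A}, to obtain

\begin{theorem}\label{B}
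Let $\Lambda\ge4$. Consider all harmonic maps $f:M\to N$ with
$\rank_\R df\ge3$ at some point, where $M$ is a compact K\"ahler manifold
and $N$ is a complete, negatively $1/\Lambda$-pinched K\"ahler manifold.
\begin{enumerate}
\item All of them are holomorphic or anti-holomorphic if and only if
$\Lambda<12$.
\item All of them are pluri-harmonic if and only if $\Lambda\le12$.
\end{enumerate}
\end{theorem}

In Section \ref{rigidity}, we show that the maps in Theorem \ref{A} are
extremal, and that every extremal map has the same form.

\begin{theorem}\label{Cthm}
Let $f:M\to N$ be a harmonic map from a compact K\"ahler manifold to a
negatively $1/12$-pinched K\"ahler manifold of complex dimension $n$.
Suppose that $\rank_\R df\ge3$ at some point and that $f$ is neither
holomorphic nor anti-holomorphic. Then
\begin{enumerate}
\item $n\ge4$, and $\rank_\R df\le n$ everywhere;
\item if $\rank_\R df(x)=n$, then $n$ is even, and $f$ maps a neighborhood
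of $x$ onto a totally geodesic Lagrangian submanifold that is locally
isometric to $\B^{n/2}$.
\end{enumerate}
\end{theorem}

As a consequence, we have

\begin{corollary}\label{D}
Let $f:M\to N$ be a harmonic immersion of a compact K\"ahler manifold of
dimension $m\ge2$ into a negatively $1/12$-pinched K\"ahler manifold of
dimension $2m$. If $f$ is neither holomorphic nor anti-holomorphic, then
$M$ is biholomorphic to a ball quotient, and $f$ is totally geodesic and
Lagrangian.
\end{corollary}

\noindent The targets in our counterexamples are not compact. We do not
decide whether $K<0$ suffices in Theorem \ref{siu} for compact $N$, and we
do not settle Yau's problem.

\section{Curvatures and harmonic maps}

All manifolds are connected.

\subsection{Curvatures of K\"ahler manifolds}

Let $(N,g)$ be a K\"ahler manifold. We extend $g$ and the curvature tensor
$R$ complex multilinearly, with the convention
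$R(X,Y,Y,X)=K(X,Y)|X\wedge Y|^2$, and we put $B=-R$. On $T=T^{1,0}_xN$ we
write $\la\xi,\eta\ra=g(\xi,\bar\eta)$, and $\xi\eta^*$ denotes the
endomorphism $\zeta\mapsto\la\zeta,\eta\ra\xi$. We regard $B$ as a
symmetric bilinear form on $\operatorname{End}T$:
\[
B(\xi\eta^*,\zeta\theta^*)=B(\xi,\bar\eta,\zeta,\bar\theta).
\]
This expression is symmetric in $\xi,\zeta$ and in $\eta,\theta$. We also
write
\[
H(\xi)=B(\xi\xi^*,\xi\xi^*),\qquad b(\xi,\eta)=B(\xi\xi^*,\eta\eta^*).
\]
The function $H$ determines $B$.

For complex tangent vectors $Z_j=u_j+\bar v_j$ with $u_j,v_j\in T$, we have
\begin{equation}\label{complex}
R(Z_1,Z_2,\bar Z_2,\bar Z_1)=-B(A,A^*),\qquad A=u_1v_2^*-u_2v_1^*.
\end{equation}

\begin{definition}[\cite{Siu}]
The curvature is \emph{strongly negative} (resp. \emph{strongly
semi-negative}) if $B(A,A^*)>0$ (resp. $\ge0$) for all $A$ of rank one or
two.
\end{definition}

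To real vectors $X=\xi+\bar\xi$ and $Y=\eta+\bar\eta$ we attach the
Hermitian endomorphism $\alpha=i(\xi\eta^*-\eta\xi^*)$, which we call a
\emph{plane}. Then $R(X,Y,Y,X)=-B(\alpha,\alpha)$ and
\[
\Pi(\alpha):=|X\wedge Y|^2=4|\xi|^2|\eta|^2-4(\Re\la\xi,\eta\ra)^2
=2\tr\alpha^2-(\tr\alpha)^2 .
\]
The planes are exactly the endomorphisms $\xi\xi^*-\eta\eta^*$, and
\begin{equation}\label{area}
\Pi(\xi\xi^*-\eta\eta^*)=(|\xi|^2+|\eta|^2)^2-4|\la\xi,\eta\ra|^2 .
\end{equation}
Negative $1/\Lambda$-pinching means that
\begin{equation}\label{pinch}
\Pi(\alpha)\le B(\alpha,\alpha)\le\Lambda\,\Pi(\alpha)
\quad\text{for all planes }\alpha .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If \eqref{pinch} holds, then $0\le H(\xi)\le\Lambda|\xi|^4$ and
$b(\xi,\eta)\ge2|\xi|^2|\eta|^2-|\la\xi,\eta\ra|^2$.
\item If $B(\alpha,\alpha)\ge0$ for all planes and
$H(\xi)\le\Lambda|\xi|^4$, then $B(\alpha,\alpha)\le\Lambda\Pi(\alpha)$.
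\end{enumerate}
\end{lemma}

\begin{proof}
Take $\alpha=\xi\xi^*$ for the bound on $H$. For
$\alpha=\lambda\xi\eta^*+\bar\lambda\eta\xi^*$ with $\lambda=1,i$, the mean
of $B(\alpha,\alpha)$ is $2b(\xi,\eta)$ and the mean of $\Pi(\alpha)$ is
$4|\xi|^2|\eta|^2-2|\la\xi,\eta\ra|^2$. This proves (1), and it shows that
$b\ge0$ in (2). Now write $\alpha=\xi\xi^*-\eta\eta^*$ with
$\xi\perp\eta$. Then $B(\alpha,\alpha)\le H(\xi)+H(\eta)\le
\Lambda\Pi(\alpha)$.
\end{proof}

For a semi-positive Hermitian form $k$ on $T$ and
$\alpha=i(\xi\eta^*-\eta\xi^*)$, put
\[
\Pi_k=4k(\xi,\xi)k(\eta,\eta)-4(\Re k(\xi,\eta))^2,\qquad
a_k=-2\Im k(\xi,\eta).
\]
Let $B_k$ be the curvature tensor with $H(\xi)=2k(\xi,\xi)^2$. Then
\begin{equation}\label{Bk}
2B_k(\alpha,\alpha)=\Pi_k+3a_k^2,\qquad a_k^2\le\Pi_k .
\end{equation}
For $k=g$ we have $B_g(A,A^*)=|\tr A|^2+\tr AA^*$.

\subsection{Harmonic maps from K\"ahler manifolds}

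For a map $f$ from a complex manifold with coordinates $t^a$, write
$f_a=df(\p/\p t^a)$ and $W_x=df(T_x^{1,0}M)$. The map is
\emph{pluri-harmonic} if $\nabla_{\bar b}f_a=0$ for all $a,b$. We use the
following known results, in which $M$ is a compact K\"ahler manifold.

\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{(\cite{Siu}, \cite{Sa}; see also \cite{Lo})} If $N$ is
K\"ahler with strongly semi-negative curvature, then every harmonic map
$f:M\to N$ is pluri-harmonic.
\item \textup{(\cite[Proposition 4]{Siu})} A harmonic map between K\"ahler
manifolds that is holomorphic (resp. anti-holomorphic) on a nonempty open
set is so everywhere.
\item \textup{(\cite{ES}, \cite{Ha})} If $N$ is compact with $K<0$, then
every map $M\to N$ is homotopic to a harmonic map. If $N$ is complete with
$K<0$, then a harmonic map that has rank at least two somewhere is the only
harmonic map in its homotopy class.
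\end{enumerate}
\end{theorem}

The next fact needs no sign condition on the curvature. It is the basis of
the rigidity theorems of Liu--Yang for non-degenerate curvatures
(\cite[Section 7]{LY}).

\begin{lemma}\label{null}
If $f$ is a pluri-harmonic map into a Riemannian manifold, then
$R(Z_1,Z_2,\bar Z_2,\bar Z_1)=0$ for all $Z_1,Z_2\in W_x$.
\end{lemma}

\begin{proof}
We have $R(f_a,f_b)\bar f_c=\nabla_a\nabla_b\bar f_c-\nabla_b\nabla_a\bar
f_c=0$.
\end{proof}

\section{K\"ahler manifolds with $1/12$-pinched curvatures}\label{example}

Let $d$ be the distance on $\B^m$. On $\B^m\times\B^m$ put
\[
s=\sinh^2d(z,\bar w)=\frac{|1-z\cdot w|^2}{(1-|z|^2)(1-|w|^2)}-1 .
\]
Then $\Omega=\{s<2\}$. The group $PU(m,1)$ acts holomorphically on $\Omega$
by $(z,w)\mapsto(\gamma z,\overline{\gamma\bar w})$. This action preserves
$s$ and the form $g'=-\p\bp\log F$. So does the anti-holomorphic involution
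$\sigma(z,w)=(\bar w,\bar z)$.

\subsection{The curvature tensor}

By invariance, it suffices to work at the points $(0,-(S/C)e_1)$, where
$S=\sqrt s$, $C=\sqrt{1+s}$ and $0\le s<2$. Substitute
$-(S+Cw_1,w_2,\dots,w_m)/(C+Sw_1)$ for $w$. The point becomes the origin,
and, up to the factor $|C+Sw_1|^{-2}$, the function $F$ becomes
\begin{equation}\label{Fnormal}
(1-|z|^2)(1-|w|^2)-\tfrac13\big|C+S(z_1+w_1)+\mu(z\otimes w)\big|^2 .
\end{equation}
Here $\mu(\Xi)=C\,\Xi_{11}+\sum_{j\ge2}\Xi_{jj}$ for
$\Xi\in\C^m\otimes\C^m$. We introduce
\[
F_0=\frac{2-s}3,\qquad
\hat g=|z|^2+|w|^2+\frac s{2-s}|z_1+w_1|^2,\qquad
\nu(\Xi)=|\Xi|^2-\frac{|\mu(\Xi)|^2}{2+s}.
\]

\begin{lemma}\label{tensor}
At the origin, $g'=\hat g/F_0$, and the curvature tensor of $g'$ is
$\hat B/F_0^2$, where for $\xi=(z,w)$
\begin{equation}\label{Hhat}
\hat B(\xi\xi^*,\xi\xi^*)=2\hat g(\xi,\xi)^2-4F_0\,\nu(z\otimes w).
\end{equation}
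\end{lemma}

\begin{proof}
The function \eqref{Fnormal} is the value at $(1,z,w,z\otimes w)$ of the
Hermitian form
\[
|t|^2-|z|^2-|w|^2+|\Xi|^2-\tfrac13|Ct+\ell|^2,\qquad
\ell=S(z_1+w_1)+\mu(\Xi).
\]
Completing the square in $t$ turns it into
$F_0|t'|^2-|z|^2-|w|^2+|\Xi|^2-|\ell|^2/(2-s)$, where $t'=t-C\ell/(2-s)$.
Completing the square in $(z,w)$ then gives
\[
F_0|t'|^2-\hat g(\zeta',\zeta')+\nu(\Xi),
\]
where $\zeta'-(z,w)$ is linear in $\Xi$. Now set $t=1$ and
$\Xi=z\otimes w$. The functions $\zeta=\zeta'/t'$ are holomorphic
coordinates that agree with $(z,w)$ to first order. Modulo pluri-harmonic
functions,
\[
-\log F=\frac{\hat g(\zeta,\zeta)}{F_0}
+\frac{\hat g(\zeta,\zeta)^2}{2F_0^2}-\frac{\nu(z\otimes w)}{F_0}
+O(|\zeta|^5).
\]
So these are normal coordinates, and $H$ is four times the quartic term.
\end{proof}

\begin{proposition}\label{bounds}
The K\"ahler metric $g'$ is complete and satisfies $-2\le K\le-1/6$.
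\end{proposition}

\begin{proof}
We have to show that $\frac16\hat\Pi\le\hat B(\alpha,\alpha)\le2\hat\Pi$ for
every plane $\alpha=i(\xi\eta^*-\eta\xi^*)$. In \eqref{Bk}, we use a hat for
$k=\hat g$, and the subscripts $z,w,0$ for $k=|z|^2$, $|w|^2$,
$|z|^2+|w|^2$.

Write $\xi=(z_\xi,w_\xi)$ and $\eta=(z_\eta,w_\eta)$. Polarizing
\eqref{Hhat} gives
\[
\hat B(\alpha,\alpha)
=\big(B_{\hat g}-F_0(B_0-B_z-B_w)\big)(\alpha,\alpha)+\frac{F_0}{2+s}E,
\]
where
\[
E=2|\mu(z_\xi\otimes w_\eta+z_\eta\otimes w_\xi)|^2
-8\Re\big(\mu(z_\xi\otimes w_\xi)\overline{\mu(z_\eta\otimes w_\eta)}\big).
\]
A real change of the basis $\xi,\eta$ with determinant one does not change
$\alpha$. We may therefore assume that
$\Re\la z_\xi,z_\eta\ra=\Re\la w_\xi,w_\eta\ra=0$. Since
$|\mu(z\otimes w)|\le C|z||w|$,
\[
E\ge-8C^2|z_\xi||z_\eta||w_\xi||w_\eta|=-2C^2\sqrt{\Pi_z\Pi_w}
\ge-(1+s)(\Pi_z+\Pi_w).
\]
Also $\Pi_z+\Pi_w\le\Pi_0$ and $a_z^2+a_w^2\ge\frac12a_0^2$. Hence, by
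\eqref{Bk},
\[
2\hat B(\alpha,\alpha)\ge\hat\Pi+3\hat a^2
-F_0\,\frac{2+2s}{2+s}\,\Pi_0-\frac32F_0a_0^2 .
\]
The coefficient $F_0\frac{2+2s}{2+s}$ equals
$\frac23\big(1-\frac{s^2}{2+s}\big)\le\frac23$. Thus
\begin{equation}\label{low}
2\hat B(\alpha,\alpha)-\frac13\hat\Pi\ge
\frac23(\hat\Pi-\Pi_0)+3\hat a^2-\frac{2-s}2a_0^2 .
\end{equation}

Write $\hat g=|z|^2+|w|^2+\kappa|e|^2$ with $e=(z_1+w_1)/\sqrt2$ and
$\kappa=2s/(2-s)$, and put $a_e=a_{|e|^2}$. Then $\hat a=a_0+\kappa a_e$.
Expand the bivector $X\wedge Y$ in a real orthonormal basis that
diagonalizes $\hat g$. Its component along the complex line dual to $e$ is
$\pm a_e$. On passing to $\hat g$, the length of this component is
multiplied by $1+\kappa$, and no other component becomes shorter. So
$\hat\Pi-\Pi_0\ge\kappa(2+\kappa)a_e^2$. Since $\kappa/(2+\kappa)=s/2$, the
Cauchy--Schwarz inequality gives
\[
a_0^2=(\hat a-\kappa a_e)^2\le\Big(\frac13+\frac{3s}4\Big)
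\Big(3\hat a^2+\frac23\kappa(2+\kappa)a_e^2\Big).
\]
As $\frac{2-s}2\big(\frac13+\frac{3s}4\big)\le\frac{121}{216}<1$, the right
side of \eqref{low} is nonnegative. This is the lower bound.

Next, $\nu(z\otimes w)\ge\big(1-\frac{1+s}{2+s}\big)|z|^2|w|^2\ge0$. The
upper bound follows from \eqref{Hhat} and Lemma \ref{basic}(2).

Finally, $g'$ dominates the product metric of $\B^m\times\B^m$, up to a
constant. In the coordinates above, $\p s=CS(dz_1+dw_1)$ at the origin and
$C^2<3$. So
\[
|\p\log(2-s)(\xi)|^2\le\frac{3s}{(2-s)^2}|z_1+w_1|^2\le g'(\xi,\xi).
\]
A curve of finite length therefore stays in a compact subset of $\Omega$.
\end{proof}

\subsection{Lagrangian ball quotients}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{bounds}, $g=g'/6$ is complete and negatively
$1/12$-pinched. The map $\iota(z)=(z,\bar z)$ is equivariant, and its image
is the fixed set of the anti-holomorphic isometry $\sigma$. Hence the image
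is totally geodesic and Lagrangian. At the origin
$g(\xi,\bar\xi)=\frac14(|z|^2+|w|^2)$, so $\iota$ is isometric.

The first projection makes $N$ a ball bundle over $M$ with section $\iota$.
Thus $\iota$ is a homotopy equivalence. If $f$ is homotopic to $\iota$, then
\[
\int_Mf^*\omega_N\wedge\omega_M^{m-1}
=\int_M\iota^*\omega_N\wedge\omega_M^{m-1}=0 .
\]
If $f$ were holomorphic or anti-holomorphic, it would be constant, which is
impossible.
\end{proof}

\begin{proposition}\label{nonpluri}
Let $m\ge2$ and $\Lambda>12$. The manifold $N$ in Theorem \ref{A} has a
complete, negatively $1/\Lambda$-pinched K\"ahler metric for which $\iota$
is homotopic to a harmonic map of rank $2m$ at some point, but to no
pluri-harmonic map.
\end{proposition}

\begin{proof}
Identify $M$ with $\iota(M)$ and fix $x_0\in M$. Choose
$\chi\in C^\infty(M)$ with $\chi=0$, $d\chi=0$ and $\nabla^2\chi=g|_M$ at
$x_0$. Extend it to a compactly supported, $\sigma$-invariant function on
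$N$, and put
\[
g_t=g+\tfrac t4\,\p\bp(\chi s).
\]
For small $t>0$, this is a complete K\"ahler metric, and a constant multiple
of it is negatively $1/\Lambda$-pinched. It is $\sigma$-invariant, so $M$
is still totally geodesic.

Along $M$ we have $s=0$, $ds=0$ and $\p\bp s=4g$. Hence
$g_t|_M=(1+t\chi)g|_M$. By the formula for a conformal change, the
curvature of $g_t|_M$ at $x_0$ satisfies
\[
R_t(Z_1,Z_2,\bar Z_2,\bar Z_1)
=R_0(Z_1,Z_2,\bar Z_2,\bar Z_1)-t|Z_1\wedge Z_2|^2 .
\]
The complex hyperbolic metric is strongly semi-negative. So the left side
is negative for all independent $Z_1,Z_2$, at $x_0$ and hence on a
neighborhood $O\subset M$ of $x_0$.

By Theorem \ref{known}(3), there is a harmonic map
$f:(M,g|_M)\to(M,g_t|_M)$ homotopic to the identity. It is also harmonic as
a map into $N$. It has degree one, so by Sard's theorem $df$ is invertible
at some point of $f^{-1}(O)$. By Lemma \ref{null}, $f$ is not
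pluri-harmonic. Pluri-harmonic maps from $M$ are harmonic, and $f$ is the
only harmonic map $M\to N$ in its homotopy class. The proposition follows.
\end{proof}

\section{Degenerate directions of pinched curvatures}\label{algebra}

In this section, $B$ is an algebraic K\"ahler curvature tensor on a
Hermitian vector space $T$. In the spirit of Berger's estimates \cite{Be},
we average the pinching inequalities over suitable families of planes.

\begin{lemma}\label{key}
Suppose that $B$ is strongly semi-negative and satisfies \eqref{pinch} with
$\Lambda=12$. Let $A\ne0$ have rank at most two, with $B(A,A^*)=0$. Then a
positive multiple of $A$ equals $UV^*$, where $U,V:\C^2\to T$ are isometries
with orthogonal images. Moreover, for every unit vector $x\in\C^2$,
\[
H(Ux)=H(Vx)=12,\qquad b(Ux,Vx)=2 .
\]
\end{lemma}

\begin{proof}
Since $B(\xi\eta^*,\eta\xi^*)=b(\xi,\eta)>0$ for nonzero $\xi,\eta$, the
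rank of $A$ is two. After rescaling $A$, its singular value decomposition
gives
\[
A=UV^*,\qquad U^*U=V^*V=\operatorname{diag}(1+p,1-p),\qquad0\le p<1 .
\]
The function $B(A,A^*)$ attains its minimum on endomorphisms of rank at most
two at $A$. Varying $U$ and $V$, we get
\begin{equation}\label{first}
B(A,v\zeta^*)=B(A,\zeta u^*)=0
\qquad(u\in\im U,\ v\in\im V,\ \zeta\in T).
\end{equation}

\smallskip\noindent\emph{Step 1: averages.}
Let $(x,y)$ be a unitary basis of $\C^2$, and let $\E$ denote the mean over
all such bases. Put $u=Ux$, $u'=Uy$, $v=Vx$, $v'=Vy$, so that
$A=uv^*+u'v'^*$. Write
\begin{gather*}
|u|^2=|v|^2=1+r,\qquad|u'|^2=|v'|^2=1-r,\\
\la u,v\ra=c_0+c,\qquad\la u',v'\ra=c_0-c,
\end{gather*}
where $c_0=\frac12\tr V^*U$ is constant. The variable $r$ is uniformly
distributed on $[-p,p]$, and $\E c=0$. By the Cauchy--Schwarz inequality,
$|c_0|\le1$ and $|c|\le1$. Set
\begin{gather*}
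q=\E(1+r)^2=1+p^2/3,\qquad\tau=|c_0|,\qquad\delta=\E|c|,\\
h=\E\big(H(u)+H(v)\big),\qquad\beta=\E\,b(u,v).
\end{gather*}
We use the formula $\E\,x_j\bar x_kx_l\bar x_m=
\frac16(\delta_{jk}\delta_{lm}+\delta_{jm}\delta_{lk})$. Together with the
K\"ahler symmetries and \eqref{first}, it gives
\begin{gather}
3h=B(UU^*,UU^*)+B(VV^*,VV^*),\qquad6\beta=B(UU^*,VV^*),\label{av1}\\
\E\,B(uv^*,uu^*)=\E\,B(uv^*,vv^*)=0 .\label{av2}
\end{gather}
If $D$ is the traceless part of $V^*U$, the same formula gives
$\E|c|^2=\frac16\tr DD^*$. Since
$\tr DD^*=2|c|^2+|\la u,v'\ra|^2+|\la u',v\ra|^2$, we obtain
\begin{equation}\label{av3}
\E\big(|\la u,v'\ra|^2+|\la u',v\ra|^2\big)=4\,\E|c|^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: a lower bound for $\beta$.}
The equations $B(A,vu^*)=0$ and $B(A,v'u'^*)=0$ say that
\[
b(u,v)=-B(u'v'^*,vu^*),\qquad b(u',v')=-B(uv^*,v'u'^*).
\]
The right sides are complex conjugates, so $b(u,v)=b(u',v')$. Applying
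Lemma \ref{basic}(1) to both pairs, we find
$b(u,v)\ge2(1+|r|)^2-(\tau+|c|)^2$. Therefore
\begin{equation}\label{beta}
\beta\ge2q+2p-\tau^2-3\delta .
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound for $h$.}
Put $G=UU^*+VV^*$ and
\[
\gamma=uu^*-u'u'^*+vv^*-v'v'^*=2(uu^*+vv^*)-G .
\]
Since $\E(uu^*+vv^*)=G/2$, \eqref{av1} gives
\[
\E\,B(\gamma,\gamma)=4(h+2\beta)-B(G,G)=h-4\beta .
\]
For $|\lambda|=1$, let $\xi=u+\bar\lambda v$ and $\eta=u'-\bar\lambda v'$,
and consider the plane
\[
\alpha=\xi\xi^*-\eta\eta^*=\gamma+\lambda A+\bar\lambda A^* .
\]
By \eqref{first} and \eqref{area},
\begin{align*}
B(\alpha,\alpha)&=B(\gamma,\gamma)+2\Re\big(\lambda^2B(A,A)\big),\\
\Pi(\alpha)&=16(1+\Re\lambda c)^2
-4\big|\lambda\la u,v'\ra-\bar\lambda\la v,u'\ra\big|^2 .
\end{align*}
Choose $|\lambda_0|=1$ with $\lambda_0c=|c|$, and take the mean of
$B(\alpha,\alpha)\ge\Pi(\alpha)$ over $\lambda=\lambda_0e^{\pm i\pi/4}$. The
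terms in $\lambda^{\pm2}$ cancel, and we get
\[
B(\gamma,\gamma)\ge16\big(1+|c|/\sqrt2\big)^2
-4\big(|\la u,v'\ra|^2+|\la u',v\ra|^2\big).
\]
By \eqref{av3} and $|c|\le1$,
\begin{equation}\label{hbeta}
h-4\beta\ge16+16\sqrt2\,\delta-8\,\E|c|^2\ge16+14\delta .
\end{equation}
Put $Q=q+p/9-\tau^2/6>0$. Combining \eqref{beta} and \eqref{hbeta}, we
obtain
\begin{equation}\label{lower}
h\ge24q+8p-\tfrac{16}3p^2-4\tau^2+2\delta
=24Q+\tfrac{16}3p(1-p)+2\delta .
\end{equation}

\smallskip\noindent\emph{Step 4: an upper bound for $h$.}
Let $t=-\bar c_0(1\pm i)/20$ and $\theta=|t|^2=\tau^2/200$. In this step,
$\E$ also includes the mean over the two signs. Thus $\E t=-\bar c_0/20$
and $\E t^2=0$. The vectors $\xi_1=u+\bar tv$ and $\xi_2=v+tu$ satisfy
\[
|\xi_1|^2=|\xi_2|^2=(1+\theta)(1+r)+2\Re\big(t\la u,v\ra\big).
\]
By \eqref{av2},
\[
\E\big(H(\xi_1)+H(\xi_2)\big)=(1+\theta^2)h+8\theta\beta\ge h .
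\]
Hence $h\le24\,\E|\xi_1|^4$. We have $\E|\la u,v\ra|^2\le q\le4/3$ and
$|\E\,rc|\le p/2$, so
\begin{align*}
\E|\xi_1|^4
&=(1+\theta)^2q+2\theta\,\E|\la u,v\ra|^2
-\tfrac{1+\theta}5\big(\tau^2+\Re(\bar c_0\,\E\,rc)\big)\\
&\le q+\tfrac43(4\theta+\theta^2)-\tfrac15\tau^2+\tfrac19p\ \le\ Q .
\end{align*}
The last inequality is strict if $\tau>0$, because
$\frac43\cdot5\theta=\tau^2/30$.

\smallskip
Comparing Step 4 with \eqref{lower}, we conclude that $p=\delta=\tau=0$ and
$h=24$. So $U$ and $V$ are isometries. Also $\la Ux,Vx\ra=0$ for all $x$,
which gives $V^*U=0$. By \eqref{beta} and \eqref{hbeta}, $\beta=2$.
Finally, $H(u),H(v)\le12$ and $b(u,v)\ge2$ for every $x$, so these are all
equalities.
\end{proof}

\begin{proposition}\label{strong}
Suppose that $B$ satisfies \eqref{pinch}. If $\Lambda\le12$, then $B$ is
strongly semi-negative. If $\Lambda<12$, then $B$ is strongly negative.
\end{proposition}

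\begin{proof}
Let $-t$ be the minimum of $B(A,A^*)/(2B_g(A,A^*))$ over all $A$ of rank one
or two. If $t<0$, then $B$ is strongly negative, so suppose that $t\ge0$.
The tensor $B'=(B+2tB_g)/(1+t)$ is strongly semi-negative, and
$B'(A,A^*)=0$ for some such $A$. By \eqref{Bk}, it satisfies \eqref{pinch}
with the constant $(\Lambda+4t)/(1+t)\le12$. By Lemma \ref{key}, its
function $H$ takes the value $12$ on a unit vector. Hence
$\Lambda+4t=12(1+t)$, which forces $\Lambda=12$ and $t=0$.
\end{proof}

\section{The complex analyticity of harmonic maps}\label{analyticity}

Let $f:M\to N$ be a harmonic map from a compact K\"ahler manifold to a
negatively $1/12$-pinched K\"ahler manifold. By Proposition \ref{strong} and
Theorem \ref{known}(1), $f$ is pluri-harmonic. For $Z\in W_x$, write
\[
Z=u(Z)+\overline{v(Z)},\qquad u(Z),v(Z)\in T^{1,0}N .
\]
The map $u$ is linear and $v$ is conjugate linear. Put $\U=u(W_x)$ and
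$\V=v(W_x)$. We call $x$ a \emph{mixed point} if $\dim_\C W_x\ge2$, $\U\ne0$
and $\V\ne0$. This is an open condition.

\begin{lemma}\label{dense}
If $f$ is neither holomorphic nor anti-holomorphic, then the mixed points
are dense in the open set $\{\rank_\R df\ge3\}$.
\end{lemma}

\begin{proof}
On this set $\dim_\C W_x\ge2$. The closed sets $\{\U=0\}$ and $\{\V=0\}$
have empty interior by Theorem \ref{known}(2).
\end{proof}

\begin{lemma}\label{mixed}
Let $x$ be a mixed point and $k=\dim_\C W_x$. Then $u$ and $v$ are
injective, $\U\perp\V$, and $|v(Z)|^2=\rho|u(Z)|^2$ for a constant $\rho>0$.
In particular, $\rank_\R df(x)=2k\le n$. Moreover:
\begin{enumerate}
\item $H(\xi)=12|\xi|^4$ on $\U$ and on $\V$;
\item $b(u(Z),v(Z'))=2\rho\big(|u(Z)|^2|u(Z')|^2
+|\la u(Z),u(Z')\ra|^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{null} and \eqref{complex}, every
$A=u(Z)v(Z')^*-u(Z')v(Z)^*$ satisfies $B(A,A^*)=0$. Suppose that $u(Z)=0$
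for some $Z\ne0$, and choose $Z'$ with $u(Z')\ne0$. Then $A$ has rank one,
which contradicts Lemma \ref{key}. So $u$ is injective, and likewise $v$.
We give $W_x$ the inner product for which $u$ is an isometry.

For orthonormal $Z,Z'$, the endomorphism $A$ has rank two, and Lemma
\ref{key} applies. The two singular values of $A$ are equal, so $v(Z)$ and
$v(Z')$ are orthogonal and have the same length. The spaces spanned by
$u(Z),u(Z')$ and by $v(Z),v(Z')$ are orthogonal, and $H=12|\cdot|^4$ on
each. Also $b(u(Z),v(Z'))=2|v(Z')|^2$. Any two vectors of $W_x$ lie in a
$2$-dimensional subspace, so we obtain $\U\perp\V$, the constant $\rho$, and
(1). Since $\U\perp\V$, the space $W_x$ is $g$-isotropic. Hence
$W_x\cap\overline{W_x}=0$, and the real rank is $2k$.

For (2), put $P(Z,Z')=b(u(Z),v(Z'))-2\rho|Z|^2|Z'|^2$. This is a Hermitian
form in each variable. It is nonnegative by Lemma \ref{basic}(1), and it
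vanishes when $Z\perp Z'$. So $P(Z,Z')/|\la Z,Z'\ra|^2$ depends neither on
$Z'$ nor on $Z$, and it is a constant $\kappa$. For orthonormal $Z,Z'$,
polarization gives $0=B(A,A^*)=4\rho-2\kappa$. Thus $\kappa=2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\Lambda\le12$, we have just seen that $f$ is pluri-harmonic. If
$\Lambda<12$, then Lemma \ref{mixed}(1) shows that there are no mixed
points. By Lemma \ref{dense}, $f$ is holomorphic or anti-holomorphic.
Conversely, Theorem \ref{A} with $m=2$ gives a counterexample in (1) for all
$\Lambda\ge12$. Proposition \ref{nonpluri} gives a counterexample in (2) for
all $\Lambda>12$.
\end{proof}

\section{Rigidity of non-holomorphic harmonic maps}\label{rigidity}

We keep the notation of Section \ref{analyticity}. The critical planes
maximize the sectional curvature of $N$, and this restricts $\nabla B$.

\begin{lemma}\label{nabla}
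Let $x$ be a mixed point. For all $\xi,\xi'\in\U$, all $\eta,\eta'\in\V$ and
every complex tangent vector $X$ at $f(x)$,
\[
(\nabla_XB)(\xi,\bar\eta,\xi',\bar\eta')=0 .
\]
\end{lemma}

\begin{proof}
We may take $X$ real. Let $Z\perp Z'$, $\xi=u(Z)$ and $\eta=v(Z')$. For
$|\lambda|=1$, the plane $\alpha=\lambda\xi\eta^*+\bar\lambda\eta\xi^*$
satisfies
\[
B(\alpha,\alpha)-\Pi(\alpha)
=2\Re\big(\lambda^2B(\xi,\bar\eta,\xi,\bar\eta)\big)
\]
by Lemma \ref{mixed}. The left side is nonnegative for all $\lambda$, so it
is zero. Extend $\alpha$ by parallel transport along a curve tangent to $X$.
Then $\Pi(\alpha)$ is constant and $B(\alpha,\alpha)$ has a minimum at
$f(x)$. Hence $(\nabla_XB)(\alpha,\alpha)=0$ for all $\lambda$, and the
coefficient of $\lambda^2$ gives
\[
(\nabla_XB)\big(u(Z),\overline{v(Z')},u(Z),\overline{v(Z')}\big)=0
\qquad(Z\perp Z').
\]
The left side is a holomorphic polynomial in $(Z,Z')$. It vanishes on the
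$U(k)$-orbit of an orthonormal pair. It therefore vanishes on the
$GL(k,\C)$-orbit, which is dense. The lemma follows by polarization.
\end{proof}

\begin{proposition}\label{local}
Let $x$ be a mixed point with $2k=n$. Let $Y\subset M$ be a small
$k$-dimensional complex submanifold through $x$ such that
$df:T^{1,0}_xY\to W_x$ is bijective. Then $f^*g$ is a K\"ahler metric on $Y$
of constant holomorphic sectional curvature $-4$, and $f|_Y$ is a totally
geodesic Lagrangian immersion.
\end{proposition}

\begin{proof}
All points near $x$ are mixed with the same $k$, so
$f^*T^{1,0}N=\U\oplus\V$ along $Y$. In coordinates on $Y$, write
$f_a=u_a+\bar v_a$. Since $f$ is pluri-harmonic and $N$ is K\"ahler,
\[
\nabla_{\bar a}u_b=\nabla_{\bar a}\bar v_b=0,\qquad
\nabla_au_b=\nabla_bu_a,\qquad\nabla_a\bar v_b=\nabla_b\bar v_a .
\]
As $g(u_b,\bar v_c)=0$, the tensor
\[
\Phi_{abc}=g(\nabla_au_b,\bar v_c)=-g(u_b,\nabla_a\bar v_c)
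\]
is totally symmetric. We claim that it vanishes.

Fix a point of $Y$, and choose the coordinates so that the $u_a$ are
orthonormal there. At this point,
\[
\nabla_au_b\equiv\rho^{-1}\sum_j\Phi_{abj}v_j\ \bmod\U,\qquad
\nabla_a\bar v_e\equiv-\sum_j\Phi_{aej}\bar u_j\ \bmod\overline\V,
\]
and Lemma \ref{mixed} gives
\begin{align*}
B(u_b,\bar u_c,u_d,\bar u_j)
&=6(\delta_{bc}\delta_{dj}+\delta_{bj}\delta_{dc}),\\
B(u_d,\bar u_c,v_j,\bar v_e)
&=2\rho(\delta_{dc}\delta_{je}+\delta_{dj}\delta_{ec}).
\end{align*}
Every unit vector of $\U$ maximizes $H$. Taking the first variation and
polarizing, we get
\[
B(u_b,\bar u_c,u_d,\bar v_e)=0\quad\text{along }Y .
\]
Differentiate this identity in the direction $\p/\p t^a$. By the second
Bianchi identity and Lemma \ref{nabla},
\[
(\nabla_{\bar v_a}B)(u_b,\bar u_c,u_d,\bar v_e)
=(\nabla_{\bar u_c}B)(u_b,\bar v_a,u_d,\bar v_e)=0 .
\]
Since $\nabla_a\bar u_c=0$, the remaining terms give
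\begin{align*}
(\nabla_{u_a}B)(u_b,\bar u_c,u_d,\bar v_e)
&=-2(\delta_{dc}\Phi_{abe}+\delta_{ec}\Phi_{abd})
-2(\delta_{bc}\Phi_{ade}+\delta_{ec}\Phi_{abd})\\
&\qquad+6(\delta_{bc}\Phi_{ade}+\delta_{dc}\Phi_{abe})\\
&=4(\delta_{bc}\Phi_{ade}+\delta_{dc}\Phi_{abe}-\delta_{ec}\Phi_{abd}).
\end{align*}
By the second Bianchi identity again, the left side is symmetric in $a,b$.
Hence $\delta_{bc}\Phi_{ade}=\delta_{ac}\Phi_{bde}$. As $k\ge2$, we can take
$b=c\ne a$, and we obtain $\Phi=0$.

It follows that $\nabla_au_b=\Gamma_{ab}^cu_c$ and
$\nabla_a\bar v_b=\tilde\Gamma_{ab}^c\bar v_c$, with $\Gamma$ and
$\tilde\Gamma$ symmetric in $a,b$. These are the Christoffel symbols of the
Hermitian metrics $h_{a\bar b}=\la u_a,u_b\ra$ and $\rho h_{a\bar b}$. Thus
$\tilde\Gamma_{ab}^c-\Gamma_{ab}^c=\delta_b^c\,\p_a\log\rho$. By symmetry,
$\rho$ is constant and $\tilde\Gamma=\Gamma$. So $f^*g=(1+\rho)h$ is
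K\"ahler, $f|_Y$ is totally geodesic, and $u_a\mapsto\bar v_a$ is a parallel
isomorphism $\U\to\overline\V$.

This isomorphism commutes with the curvature. If $|u_1|=1$, then Lemma
\ref{mixed} gives
\[
R(f_1,\bar f_1,u_1,\bar u_1)=-12+4\rho,\qquad
\rho^{-1}R(f_1,\bar f_1,\bar v_1,v_1)=4-12\rho .
\]
The two values must agree, so $\rho=1$. Together with $\U\perp\V$, this says
that $f^*\omega_N=0$ on $Y$. Finally,
$R(f_1,\bar f_1,f_1,\bar f_1)=-16$ and $g(f_1,\bar f_1)=2$. So the
holomorphic sectional curvature is $-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
By Lemma \ref{dense}, mixed points exist, and so $n\ge4$ by Lemma
\ref{mixed}. The set $\{\rank_\R df>n\}$ is open and contains no mixed
point, so it is empty. This proves (1).

If the rank at $x$ is $n$, then it is $n$ near $x$. So $f$ is a submersion
from a neighborhood of $x$ onto a connected $n$-dimensional real submanifold
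$L$. The mixed points are dense in this neighborhood, and $2k=n$ at each of
them. By Proposition \ref{local}, a dense open subset of $L$ is totally
geodesic, Lagrangian and locally isometric to $\B^{n/2}$. By continuity, $L$
is totally geodesic, Lagrangian and locally symmetric. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
At every mixed point we can take $Y$ open in $M$ in Proposition
\ref{local}, and these points are dense. By continuity, $f$ is totally
geodesic and Lagrangian, and $f^*g$ is a K\"ahler metric on $M$ of constant
holomorphic sectional curvature $-4$. Since $M$ is compact, it is a ball
quotient.
\end{proof}

\end{document}
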